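\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\mft}{{\mathfrak{t}}}
\newcommand{\mfu}{{\mathfrak{u}}}
\newcommand{\fc}{{:\ }}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{G}
\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

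\title{Sinkhorn normal forms of unitary matrices and rigid subsets of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
We prove the block Sinkhorn conjecture of De Vos, Idel and De Baerdemacker: a unitary matrix made of $r\times r$ square blocks of size $m$ can be multiplied on both sides by block-diagonal unitary matrices so that all its block row sums and block column sums become the identity. Generically there are at least $2^{m(r-1)}$ ways to do so, and this bound is attained. Following a method of Zapolsky, we place a rigid Lagrangian inside a reduction locus and descend to the Grassmannian. The same method shows that a Hilbert space isometry between finite-dimensional $C^*$-algebras carries some unitary element to a unitary element, provided the sizes of all simple summands are powers of one prime. No further size can be allowed. As an application, every finite solvable group admits an invariant complex Hadamard matrix.
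\end{abstract}

\section{Introduction and results}

The subject of this paper is the scaling of unitary matrices by block-diagonal ones. We settle the conjecture of De Vos, Idel and De Baerdemacker \cite{DID}, according to which every unitary matrix has a Sinkhorn normal form with respect to any subdivision into square blocks of equal size. The conjecture turns out to be a statement about a Lagrangian submanifold
$$K\simeq\Uni(m)^{r-1}\subset \Gr_m(\C^{mr})$$
of the Grassmannian of complex $m$-planes. We obtain it by the method that Zapolsky \cite{Z} used for Grassmannians of $2$-planes: one finds a rigid Lagrangian inside a level set of a nonabelian moment map, and then passes to the symplectic quotient. The method also applies to operators which mix the columns of the blocks, and to blocks of unequal sizes. This has consequences for entangled states and for Hadamard matrices.

\subsection{Basic notions and the results}

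We write $\Mat_a$ for the algebra of complex $a\times a$ matrices, and regard $U\in\Uni(mr)$ as an $r\times r$ array of blocks $U_{jl}\in\Mat_m$. A matrix $X\in\Uni(mr)$ is block bistochastic if
$$\sum_{l=1}^rX_{jl}=\sum_{l=1}^rX_{lj}=I_m\qquad\text{for }j=1,\dots,r\,.$$
A Sinkhorn factorization of $U$ is an expression $U=DXZ$ in which $X$ is block bistochastic, $D$ and $Z$ are block-diagonal unitary matrices, and the first block of $Z$ is $I_m$. The last condition is only a normalization.

Our main result is the following. It is proved in Section \ref{ss:normal_forms}.

\begin{thm}\label{thm:main}
Let $m,r\geq1$ be integers.
\begin{enumerate}
\item For every $U\in\Uni(mr)$ there are $x_1,\dots,x_r\in\Uni(m)$ such that the $r$ matrices $\sum_lU_{jl}x_l$ are all unitary.
\item Every $U\in\Uni(mr)$ has a Sinkhorn factorization.
\item For $U$ in an open dense subset of $\Uni(mr)$, the number of Sinkhorn factorizations is finite and at least $2^{m(r-1)}$. It equals $2^{m(r-1)}$ on a nonempty open subset.
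\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Three conjectures are stated in \cite{DID}, where it is observed that all of them follow from item (i).
\item Items (i) and (ii) were known for $m=1$, by Idel--Wolf \cite{IW}, and for $r=2$, by F\"uhr--Rzeszotnik \cite{FR}.
\end{enumerate}
\end{rem}

The remaining results are best stated for a finite-dimensional $C^*$-algebra $A=\bigoplus_j\Mat_{a_j}$. We call the $a_j$ its block sizes, and give $A$ the Hermitian product
$$\langle x,y\rangle=\sum_ja_j\tr(x_jy_j^*)\,,$$
which is the trace of $xy^*$ in the regular representation. An isometry always means a complex linear bijection preserving this product; it need not respect the multiplication. The unitary group $\Uni(A)=\prod_j\Uni(a_j)$ lies in the sphere of radius $\sqrt{\dim A}$. The number $1$ counts as a power of every prime.

\begin{thm}\label{thm:columns}
Let $a=mq$, where $q$ is a prime power, and let $A=(\Mat_a)^r$. Write $A=A_1\oplus\dots\oplus A_m$, where $A_i$ consists of the tuples of matrices which vanish outside the columns numbered $(i-1)q+1,\dots,iq$. If an isometry $W\fc A\to A$ preserves each $A_i$, then there is $x\in\Uni(A)$ with $Wx\in\Uni(A)$.
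\end{thm}

For $q=1$ this strengthens Theorem \ref{thm:main} (i), since each column may now be transformed by its own unitary matrix. The case $r=1$ concerns entanglement. A vector in $\C^d\otimes\C^d=\Mat_d$ is maximally entangled if it is a nonzero multiple of a unitary matrix.

\begin{coroll}\label{coroll:entangled}
Let $d=mq$ with $q$ a prime power. Write the second factor of $\C^d\otimes\C^d$ as $\C^q\otimes\C^m$, and let $P_1,\dots,P_m$ be the coordinate projections of $\C^m$. For any unitary operators $W_1,\dots,W_m$ on $\C^d\otimes\C^q$, the operator $\sum_iW_i\otimes P_i$ takes some maximally entangled vector to a maximally entangled vector. \qed
\end{coroll}

\noindent It was conjectured in \cite{PRCPZ} that every unitary operator on $\C^d\otimes\C^d$ has this property. Sawicki--Bor\'owka--\.Zyczkowski \cite{SBZ} recently proved this for prime powers $d$, which is the case $m=1$ of the corollary. For other $d$ we obtain it only for the controlled operators above.

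Next we allow unequal blocks and two different algebras. For a prime $p$, we call $A$ a $p$-algebra if all its block sizes are powers of $p$.

\begin{thm}\label{thm:p_algebras}
If $A$ and $B$ are $p$-algebras and $W\fc A\to B$ is an isometry, then there is $x\in\Uni(A)$ with $Wx\in\Uni(B)$.
\end{thm}

\noindent The theorem of Idel--Wolf is the case $A=B=\C^r$, and the result of \cite{SBZ} just mentioned is the case $A=B=\Mat_{p^k}$. Some arithmetic hypothesis is necessary: the conclusion fails already for $A=B=\Mat_3\oplus\Mat_2$.

\begin{prop}\label{prop:sharp}
Let $0<b<a$ be integers such that $b$ does not divide $a$. Put $s=\lfloor a/b\rfloor$ and $A=\Mat_a\oplus(\Mat_b)^s$. Some isometry $A\to A$ takes no unitary element to a unitary element. Consequently, Theorem \ref{thm:p_algebras} becomes false if any further block size is admitted alongside the powers of $p$.
\end{prop}

\begin{proof}
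Write $x=(x_0,x_1,\dots,x_s)$ with $x_0\in\Mat_a$. Cut the first $b$ rows of $x_0$ into square blocks $S_1,\dots,S_s$ and a remainder $R$ with $a-sb$ columns; note that $0<a-sb<b$. The entries of $\sqrt a\,x_0$ and of $\sqrt b\,x_1,\dots,\sqrt b\,x_s$ are orthonormal coordinates on $A$. Let $W$ be a permutation of these coordinates such that $y=Wx$ satisfies $\sqrt b\,y_j=\sqrt a\,S_j$ for $j=1,\dots,s$. If $x$ and $y$ were both unitary, we would have
$$I_b=\sum_{j=1}^sS_jS_j^*+RR^*=\frac{sb}{a}\,I_b+RR^*\,.$$
Then $R$ would have rank $b$, although it has fewer than $b$ columns. For the last assertion, let $b$ be the additional size and let $a$ be a power of $p$ exceeding $b$.
\end{proof}

A complex Hadamard matrix is a square matrix with entries of modulus $1$ and pairwise orthogonal rows. Theorem \ref{thm:p_algebras} produces such matrices with prescribed symmetry.

\begin{coroll}\label{coroll:Hadamard}
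For every finite solvable group $G$ there is a function $f\fc G\to S^1$ such that $\big(f(gh^{-1})\big)_{g,h\in G}$ is a complex Hadamard matrix.
\end{coroll}

\begin{proof}
This matrix represents left multiplication by $\sum_gf(g)g$ on the group algebra $\C[G]$. We therefore need a unitary element of $\C[G]$ whose coefficients all have modulus $|G|^{-1/2}$.

If $G$ is a $p$-group, then $\C[G]$ is a $p$-algebra, because the degrees of the irreducible representations divide $|G|$. The algebra of functions on $G$ is a $p$-algebra as well, and $f\mapsto|G|^{-1/2}\sum_gf(g)g$ is an isometry from it to $\C[G]$. Theorem \ref{thm:p_algebras} supplies the required element.

In general, Hall's theorem \cite{Hall} gives Sylow subgroups $G_1,\dots,G_s$, one for each prime dividing $|G|$, such that $G=G_1\cdots G_s$. By counting, every element of $G$ is uniquely a product $g_1\cdots g_s$ with $g_i\in G_i$. Hence the product of the unitary elements found for $G_1,\dots,G_s$ has all coefficients of modulus $|G|^{-1/2}$.
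\end{proof}

Theorems \ref{thm:main}, \ref{thm:columns} and \ref{thm:p_algebras} come from symplectic rigidity. We say that a subset $S$ of a symplectic manifold cannot be displaced from $S'$ if $\phi(S)\cap S'\neq\varnothing$ for every Hamiltonian diffeomorphism $\phi$. Let $K\subset\Gr_m(\C^{mr})$ be the set of column spans of the $mr\times m$ matrices obtained by stacking $r$ unitary $m\times m$ blocks. If $A$ is identified with $\C^N$ by an isometry, put
$$L_A:=\Uni(A)/S^1\subset\C P^{N-1}\,.$$

\begin{thm}\label{thm:rigidity}
\begin{enumerate}
\item $K$ is a Lagrangian submanifold diffeomorphic to $\Uni(m)^{r-1}$, and it cannot be displaced from itself.
\item If $A$ and $B$ are $p$-algebras, identified with $\C^N$ by arbitrary isometries, then $L_A$ cannot be displaced from $L_B$.
\item If $A$ is a $2$-algebra, then $L_A$ cannot be displaced from $\R P^{N-1}$.
\end{enumerate}
\end{thm}

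\noindent The proof is given in Section \ref{ss:rigidity}.

\subsection{Discussion}

The earlier results closest to ours are the following.
\begin{itemize}
\item Sinkhorn \cite{Sinkhorn} scaled matrices with positive entries to bistochastic form.
\item Idel--Wolf \cite{IW} deduced the unitary analogue, $m=1$, from the nondisplaceability of the Clifford torus \cite{BEP, Cho}. The count in Theorem \ref{thm:main} (iii) for $m=1$ follows from \cite{Cho}.
\item F\"uhr--Rzeszotnik \cite{FR} treated $r=2$ by linear algebra.
\item De Vos--Idel--De Baerdemacker \cite{DID} stated the general conjecture and gave a numerical algorithm. They also suggested looking for a Lagrangian embedding to which the Arnold conjecture would apply.
\item The Floer theory of $\PU(d)\subset\C P^{d^2-1}$ was studied in \cite{Iriyeh, EL, Smith_casebook}, and applied to entanglement in \cite{SBZ}.
\end{itemize}

Our scheme of proof is taken from \cite{Z}, which builds on the reduction of quasi-morphisms and quasi-states \cite{Borman, BZ}. There $\HH^n$ is embedded in the space of complex $2n\times2$ matrices, each quaternion giving a $2\times2$ block which is a multiple of a unitary matrix. As a result the projective Stiefel variety contains a unitary image of $\R P^{4n-1}$. It is therefore superheavy, and rigidity descends to $\Gr_2(\C^{2n})$.

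We make two changes. First, the quaternionic blocks are replaced by unitary blocks of any size. The resulting Lagrangian is not linear, so its rigidity has to be proved separately. Second, in the first stage of the reduction we divide by the maximal torus of $\Uni(m)$ instead of its center. This is what frees $m$ from arithmetic restrictions. For Theorem \ref{thm:p_algebras} we apply the device of \cite{Z} once for each simple summand, and intersect the superheavy sets so obtained.

The Floer-theoretic step combines the degree argument of Biran--Cornea \cite{BC} with the use of discrete symmetries, as in \cite{BC, Smith_symmetries}. It requires no count of holomorphic disks. Related Lagrangians, including flag manifolds and projective Stiefel manifolds, are treated in \cite{Smith_casebook}.

The degree argument breaks down for $\PU(d)$ when $d$ is not a prime power, and we do not settle the full conjecture of \cite{PRCPZ} for these $d$. Nor do we know whether Corollary \ref{coroll:Hadamard} holds for all finite groups.

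\section{Preliminaries}

We need three tools: reduction, the spectral sequence of a monotone Lagrangian, and superheavy sets. None of the material in this section is new.

Let $(M,\omega)$ and $(\ol M,\ol\omega)$ be closed symplectic manifolds. By a reduction we mean a diagram
\begin{equation}\label{eqn:reduction}
M\supset Y\xrightarrow{\rho}\ol M\,,
\end{equation}
where $Y$ is a closed coisotropic submanifold and $\rho$ is a fiber bundle with $\rho^*\ol\omega=\omega|_Y$. The following lemma is standard; compare \cite{AM}.

\begin{lemma}\label{lemma:descent}
Let $S,S'\subset\ol M$. If $\rho^{-1}(S)$ cannot be displaced from $\rho^{-1}(S')$ in $M$, then $S$ cannot be displaced from $S'$ in $\ol M$.
\end{lemma}

\begin{proof}
Given a Hamiltonian $\ol H_t$ on $\ol M$, extend $\rho^*\ol H_t$ to a Hamiltonian $H_t$ on $M$. Since $dH_t$ vanishes on $\ker d\rho=TY^\omega$, the Hamiltonian vector field of $H_t$ is tangent to $Y$. It projects to that of $\ol H_t$. Thus every Hamiltonian diffeomorphism $\ol\phi$ of $\ol M$ lifts to a Hamiltonian diffeomorphism $\phi$ of $M$ with $\phi(\rho^{-1}(S))=\rho^{-1}(\ol\phi(S))$.
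\end{proof}

A closed connected Lagrangian $L\subset M$ is monotone if the symplectic area is a positive multiple of the Maslov index on $\pi_2(M,L)$. We let $N_L$ be its minimal Maslov number and assume $N_L\geq2$. Fix a prime $p$. If $p$ is odd, assume that $L$ is given an orientation and a spin structure. Put $\Lambda=\F_p[t,t^{-1}]$.

\begin{thm}[{\cite{Oh, Buhovsky, BC}; for odd $p$ see \cite{BC_enumerative, Z_orientations, Smith_symmetries}}]\label{thm:spectral_sequence}
There is a spectral sequence of $\Lambda$-algebras, converging to the Floer cohomology of $L$, with the following properties.
\begin{enumerate}
\item $E_1=H^*(L;\F_p)\otimes\Lambda$, with the cup product. The differential $d_s$ is a $\Lambda$-linear derivation which raises the power of $t$ by $s$ and changes the cohomological degree on $L$ by $1-sN_L$.
\item Suppose a symplectomorphism of $M$ preserves $L$, together with its orientation and spin structure if $p$ is odd. Then its action on $E_1$ by pullback commutes with $d_1$. \qed
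\end{enumerate}
\end{thm}

\noindent We call $L$ wide over $\F_p$ if all the $d_s$ vanish. In this case the Floer cohomology has rank $\dim H^*(L;\F_p)$, and its Hamiltonian invariance has the following consequence.

\begin{coroll}\label{coroll:wide}
Let $L$ be wide over $\F_p$ and let $\phi$ be a Hamiltonian diffeomorphism. Then $\phi(L)\cap L\neq\varnothing$. If this intersection is clean and carries a Morse function with $k$ critical points, then $k\geq\dim H^*(L;\F_p)$. \qed
\end{coroll}

\noindent For the last statement one uses the normal form of a clean intersection \cite{Pozniak}: a small Hamiltonian perturbation turns it into $k$ transverse intersection points.

A quasi-state on $M$ is a monotone functional $\zeta\fc C^\infty(M)\to\R$ which satisfies $\zeta(1)=1$ and is linear on Poisson-commuting subspaces \cite{EP_quasi_states}. A closed set $S\subset M$ is $\zeta$-superheavy if $\zeta(H)=c$ whenever $H|_S\equiv c$. It is immediate that a closed set containing a superheavy set is superheavy, and that any two superheavy sets intersect. If $\zeta$ is invariant under Hamiltonian diffeomorphisms, then so is the class of superheavy sets, and hence no superheavy set can be displaced from another.

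\begin{thm}[{\cite{EP_Calabi, EP_quasi_states, EP_rigid}, \cite[Section 1.5]{LZ}}]\label{thm:quasi_state}
For every prime $p$ and every $n\geq2$ there is a quasi-state $\zeta_p$ on $\C P^{n-1}$, invariant under Hamiltonian diffeomorphisms, such that every monotone Lagrangian which is wide over $\F_p$ is $\zeta_p$-superheavy. \qed
\end{thm}

\noindent Here $\zeta_p$ is the homogenization of the spectral invariant of the fundamental class with coefficients in $\F_p$. The construction requires the quantum homology of $\C P^{n-1}$ to be a field, which is true in every characteristic. The real part $\R P^{n-1}$ is wide over $\F_2$ \cite{BC}, and is therefore $\zeta_2$-superheavy.

\begin{lemma}\label{lemma:commuting}
Let $F_1,\dots,F_s$ be nonnegative Poisson-commuting functions whose zero sets are $\zeta$-superheavy. Then their common zero set is $\zeta$-superheavy.
\end{lemma}

\begin{proof}
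The function $F=\sum_jF_j$ satisfies $\zeta(F)=\sum_j\zeta(F_j)=0$. Suppose that $H\equiv c$ on $F^{-1}(0)$. By compactness, for every $\epsilon>0$ there is $C>0$ such that
$$c-\epsilon-CF\leq H\leq c+\epsilon+CF\,.$$
Hence $|\zeta(H)-c|\leq\epsilon$.
\end{proof}

\section{Proofs}

\subsection{Construction of the model Lagrangians}\label{ss:model}

All our results are derived from one family of Lagrangians. In this subsection we fix a prime $p$, a power $q$ of $p$, and integers $m\geq1$ and $r\geq4$. We put
$$a=mq\,,\qquad A=(\Mat_a)^r\,,\qquad n=raq\,.$$

\subsubsection{Unitary reduction}

Give $A$ the standard symplectic form of a Hermitian space, with Liouville form $v\mapsto\frac12\im\langle v,x\rangle$ at the point $x$. The Hermitian product is real on the space $\mfu(A)$ of skew-Hermitian elements, and left multiplication by a unitary element is an isometry. Since $T_x\Uni(A)=x\,\mfu(A)$ has half the real dimension of $A$, it follows that $\Uni(A)$ is Lagrangian. The same holds for any finite-dimensional $C^*$-algebra.

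Let $T\subset\Uni(a)$ be the torus of matrices $\diag(t_1I_q,\dots,t_mI_q)$, and let $\mft$ be its Lie algebra. It acts on $A$ by simultaneous right multiplication in all $r$ factors. In the decomposition $A=A_1\oplus\dots\oplus A_m$ of Theorem \ref{thm:columns}, each $A_i$ has dimension $n$, and $T$ acts on it by the scalar $t_i$. Denote by $x^{(i)}$ the component of $x$ in $A_i$. The product of spheres
$$\wh M=\{x\in A\,|\,\|x^{(i)}\|^2=n\text{ for }i=1,\dots,m\}$$
is a level set of the moment map of $T$, and it contains the $T$-invariant Lagrangian $\Uni(A)$. We obtain a Lagrangian submanifold
\begin{equation}\label{eqn:model}
L:=\Uni(A)/T\ \subset\ M:=\wh M/T=(\C P^{n-1})^m\,.
\end{equation}

\begin{lemma}\label{lemma:monotone}
$L$ is monotone and $N_L=2a$.
\end{lemma}

\begin{proof}
A disk in $M$ with boundary on $L$ lifts to a disk in $\wh M$ with boundary on $\Uni(A)$, and the two have equal areas. They also have equal Maslov indices. Indeed, along the lift the pair $(TA,T\Uni(A))$ is the direct sum of the pullback of $(TM,TL)$ and the constant pair $(\mft\otimes\C,\mft)$.

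Let $x(\theta)$ be the boundary loop of the lift, and let $w$ be the winding number of $\prod_j\det x_j(\theta)$. The area of the disk is
$$\frac a2\sum_j\im\int\tr(\dot x_jx_j^*)\,d\theta=\pi aw\,.$$
Left multiplication by $x$ carries $\mfu(A)$ to $T_x\Uni(A)$ and has determinant $\prod_j(\det x_j)^a$, so the Maslov index is $2aw$. Finally, $\wh M$ is simply connected, so every integer $w$ occurs.
\end{proof}

\subsubsection{The cohomology ring}

Recall that $H^*(\Uni(a);\F_p)$ is an exterior algebra on primitive classes $y_1,\dots,y_a$ with $\deg y_i=2i-1$, which transgress to the Chern classes in the universal bundle. For $1\leq j,l\leq r$, let $y_{jl}\in H^{2a-1}(L;\F_p)$ be the pullback of $y_a$ by the map
$$L\to\Uni(a)\,,\qquad[x]\mapsto x_jx_l^{-1}\,.$$
Since $y_a$ is primitive and $x_jx_s^{-1}=(x_jx_l^{-1})(x_lx_s^{-1})$, we have
\begin{equation}\label{eqn:cocycle}
y_{js}=y_{jl}+y_{ls}\,.
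\end{equation}

\begin{lemma}\label{lemma:generators}
The ring $H^*(L;\F_p)$ is generated by the classes $y_{jl}$ together with classes of degree at most $2a-2$. If $q=1$, its dimension is $m!\,2^{m(r-1)}$.
\end{lemma}

\begin{proof}
The map $[x]\mapsto([x_1],x_2x_1^{-1},\dots,x_rx_1^{-1})$ is a diffeomorphism
$$L\to\big(\Uni(a)/T\big)\times\Uni(a)^{r-1}\,.$$
The generators of the cohomology of $\Uni(a)^{r-1}$ are the classes $y_{j1}$ and classes of degree at most $2a-3$. By the K\"unneth formula it remains to show that $H^*(\Uni(a)/T;\F_p)$ is generated in degrees at most $2a-2$. If $a=1$ this space is a point, so assume $a\geq2$.

We use the Serre spectral sequence of $\Uni(a)\to\Uni(a)/T\to BT$; for $m=1$ this is the computation of \cite{BB}. Write $H^*(BT;\F_p)=\F_p[u_1,\dots,u_m]$ with $\deg u_i=2$. The class $y_i$ transgresses to the $i$th Chern class of the representation of $T$ on $\C^a$. Because $q$ is a power of $p$, the total Chern class of this representation is
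$$\prod_{i=1}^m(1+u_i)^q=1+e_1^q+\dots+e_m^q\,,$$
where $e_i$ is the $i$th elementary symmetric polynomial in $u_1,\dots,u_m$. Thus $y_{qi}$ transgresses to $e_i^q$, while $y_i$ transgresses to zero when $q\nmid i$. The polynomials $e_1^q,\dots,e_m^q$ form a regular sequence, since $e_1,\dots,e_m$ do. Therefore
$$E_\infty=\frac{\F_p[u_1,\dots,u_m]}{(e_1^q,\dots,e_m^q)}\otimes\textstyle\bigwedge\big(y_i\,\big|\,q\nmid i\big)\,.$$
As $q$ divides $a$, the class $y_a$ does not appear. Hence $E_\infty$, and with it the cohomology ring, is generated in degree $2$ and in odd degrees at most $2a-3$. This proves the first assertion.

If $q=1$, then $\Uni(a)/T$ is the manifold of complete flags in $\C^m$, whose total Betti number is $m!$. That of $\Uni(m)$ is $2^m$, and the second assertion follows.
\end{proof}

\subsubsection{Permuting the blocks}

\begin{prop}\label{prop:wide}
$L$ carries an orientation and a spin structure for which it is wide over $\F_p$.
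\end{prop}

\begin{proof}
Let $\Gamma$ be the alternating group on $r$ letters. It acts on $A$ by permuting the factors. This action is unitary, commutes with $T$, and preserves $\wh M$ and $\Uni(A)$. It therefore induces an action on $M$ by symplectomorphisms preserving $L$.

We first construct a $\Gamma$-invariant orientation and spin structure. Split $T\Uni(A)$ orthogonally into the directions tangent and normal to the $T$-orbits. The trivialization $T_x\Uni(A)\to\mfu(A)$, $v\mapsto vx^{-1}$, is $T$-invariant, so it descends to an isomorphism of vector bundles
$$TL\oplus(L\times\mft)\simeq L\times\mfu(A)\,.$$
This stable framing determines an orientation and a spin structure on $L$. The isomorphism is $\Gamma$-equivariant, where $\Gamma$ acts trivially on $\mft$ and permutes the summands of $\mfu(A)$. An even permutation of the summands has positive determinant, so it can be joined to the identity through linear automorphisms. Thus $\Gamma$ preserves the stable framing up to homotopy, and hence preserves the orientation and the spin structure.

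Now consider the spectral sequence of Theorem \ref{thm:spectral_sequence}. By Lemma \ref{lemma:monotone}, $d_1$ lowers the degree by $2a-1$. It therefore vanishes on classes of degree at most $2a-2$, and
$$d_1y_{jl}=c_{jl}\,t\qquad\text{for some }c_{jl}\in\F_p\,.$$
The group $\Gamma$ permutes the classes $y_{jl}$ according to its action on the indices, and it acts trivially on $H^0(L;\F_p)$. Since $r\geq4$, it is transitive on ordered pairs of distinct indices. By Theorem \ref{thm:spectral_sequence} (ii), all the $c_{jl}$ with $j\neq l$ are equal to a single constant $c$. Applying $d_1$ to \eqref{eqn:cocycle} with $j,l,s$ distinct gives $c=2c$, that is $c=0$.

By Lemma \ref{lemma:generators} and the Leibniz rule, $d_1=0$. For $s\geq2$ the differential $d_s$ lowers the degree by at least $4a-1$, whereas all the generators have degree at most $2a-1$. Inductively, $E_s=E_1$ and $d_s=0$ for every $s$.
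\end{proof}

\subsection{Rigidity results}\label{ss:rigidity}

We now prove Theorem \ref{thm:rigidity}. In each case we add summands to the algebra, so that Proposition \ref{prop:wide} becomes applicable, and then remove them by reduction.

\subsubsection{The Grassmannian}\label{sss:Grassmannian}

Let $m,r\geq1$ be arbitrary and let $A=(\Mat_m)^r$. By stacking the components we identify $A$ with the space of $mr\times m$ matrices. The group $\Uni(m)$ acts by right multiplication, and the rescaled Stiefel variety
$$\Sigma=\Big\{x\in A\,\Big|\,\sum_jx_j^*x_j=rI_m\Big\}$$
is a central level set of its moment map. Thus $\Sigma$ is coisotropic, and the reduced space is $\Sigma/\Uni(m)=\Gr_m(\C^{mr})$. The Lagrangian $\Uni(A)$ is invariant and lies in $\Sigma$, so $K=\Uni(A)/\Uni(m)$ is Lagrangian. Each point of $K$ has a unique representative with $x_1=I_m$, whence $K\simeq\Uni(m)^{r-1}$.

Put $A''=(\Mat_m)^3$ and $A'=A\oplus A''$. Let $L\subset M$ be the model \eqref{eqn:model} for the algebra $A'$, with $q=1$ and $p=2$. The submanifold $\Sigma\times\Uni(A'')\subset A'$ is the product of a coisotropic and a Lagrangian, hence coisotropic. It is $T$-invariant and lies in $\wh M$. We therefore get a reduction
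$$M\supset Y=\big(\Sigma\times\Uni(A'')\big)/T\xrightarrow{\rho}\Gr_m(\C^{mr})\,,\qquad\rho[x,x'']=[x]\,.$$
The symplectic forms agree because $\Uni(A'')$ is Lagrangian. The locus $Y$ contains $L$, and in fact $\rho^{-1}(K)=L$. By Proposition \ref{prop:wide} and Corollary \ref{coroll:wide}, $L$ cannot be displaced from itself. Lemma \ref{lemma:descent} now gives item (i).

\subsubsection{Blocks of unequal sizes}

Let $A$ and $B$ be $p$-algebras identified with $\C^N$. Let $Q$ be the largest block size occurring in either of them, and choose a multiple $n\geq N$ of $4Q^2$. Regard $\C P^{n-1}$ as the quotient of the sphere of radius $\sqrt n$ in $\C^n=\C^N\oplus\C^{n-N}$. We have the reduction
$$\C P^{n-1}\supset Y=\big(S^{2N-1}_{\sqrt N}\times(S^1)^{n-N}\big)/S^1\xrightarrow{\rho}\C P^{N-1}\,,$$
where the subscript is the radius and $\rho$ forgets the last $n-N$ coordinates.

\begin{lemma}\label{lemma:superheavy}
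The sets $\rho^{-1}(L_A)$ and $\rho^{-1}(L_B)$ are $\zeta_p$-superheavy. The set $\rho^{-1}(\R P^{N-1})$ is $\zeta_2$-superheavy.
\end{lemma}

\begin{proof}
Identify $\C^n$ with the $p$-algebra $A'=A\oplus\C^{n-N}$, and write $x_j$ for the components of $x\in A'$ in its simple summands. The $S^1$-invariant functions $\|x_j^*x_j-1\|^2$ depend on disjoint sets of complex coordinates. They therefore descend to nonnegative Poisson-commuting functions $F_j$ on $\C P^{n-1}$. Their common zero set is $\Uni(A')/S^1=\rho^{-1}(L_A)$.

Fix $j$, and let $a$ be the size of the $j$th summand. It is a power of $p$ not exceeding $Q$, so $r=n/a^2$ is an integer and $r\geq4$. Choose an isometry
$$E\fc(\Mat_a)^r\to A'$$
which is the identity from the first factor to the $j$th summand, and which maps the other factors onto the orthogonal complement of that summand. If $x$ is unitary, then the $j$th component of $Ex$ is unitary. Thus $F_j^{-1}(0)$ contains the image under $E$ of the model Lagrangian \eqref{eqn:model} with $m=1$ and $q=a$. This image is wide over $\F_p$ by Proposition \ref{prop:wide}, hence $\zeta_p$-superheavy by Theorem \ref{thm:quasi_state}. So $F_j^{-1}(0)$ is $\zeta_p$-superheavy for every $j$, and Lemma \ref{lemma:commuting} shows that $\rho^{-1}(L_A)$ is too. The same argument applies to $B$, with the same $n$ and the same quasi-state.

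For the last assertion, take $p=2$ and let $z_1,\dots,z_n$ be the coordinates on $\C^n$. Consider the functions
$$\Big(\sum_{i\leq N}|z_i|^2\Big)^2-\Big|\sum_{i\leq N}z_i^2\Big|^2\qquad\text{and}\qquad(|z_i|^2-1)^2\quad\text{for }i>N\,.$$
They are nonnegative and Poisson commute. The first one vanishes exactly when $(z_1,\dots,z_N)$ is a complex multiple of a real vector, so its zero set contains $\R P^{n-1}$. The zero sets of the others are superheavy by the previous paragraph, with $a=1$. The common zero set is $\rho^{-1}(\R P^{N-1})$, and Lemma \ref{lemma:commuting} applies again.
\end{proof}

Two $\zeta_p$-superheavy sets cannot be displaced from each other. Items (ii) and (iii) thus follow from Lemmas \ref{lemma:superheavy} and \ref{lemma:descent}, which finishes the proof of Theorem \ref{thm:rigidity}.

\subsection{Normal forms}\label{ss:normal_forms}

\begin{proof}[Proof of Theorem \ref{thm:columns}]
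Put $A'=A\oplus(\Mat_a)^3$, and let $L\subset M$ be the model \eqref{eqn:model} for $A'$. The isometry $W'=W\oplus\id$ preserves each $A'_i$. It therefore acts on $M$ as a product of projective unitary maps, which is a Hamiltonian diffeomorphism. By Proposition \ref{prop:wide} and Corollary \ref{coroll:wide}, $W'(L)$ meets $L$. Since $\Uni(A')$ is $T$-invariant, there is $x'\in\Uni(A')$ with $W'x'\in\Uni(A')$. The first $r$ components of $x'$ form the required element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p_algebras}]
Identify $A$ with $\C^N$ by any isometry, and identify $B$ with $\C^N$ by composing this isometry with $W^{-1}$. By Theorem \ref{thm:rigidity} (ii), $L_A$ meets $L_B$. Since $\Uni(B)$ is $S^1$-invariant, there is $x\in\Uni(A)$ with $Wx\in\Uni(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of Section \ref{sss:Grassmannian}.

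(i) The matrix $U$ acts on $\Gr_m(\C^{mr})$ by a Hamiltonian diffeomorphism, so $K\cap U^{-1}K\neq\varnothing$ by Theorem \ref{thm:rigidity} (i). As $\Uni(A)$ is invariant under right multiplication by $\Uni(m)$, a point of this intersection is represented by some $x\in\Uni(A)$ with $Ux\in\Uni(A)$.

(ii) Take the representative with $x_1=I_m$, and put $y=Ux$. Define
$$Z=\diag(x_1^{-1},\dots,x_r^{-1})\,,\qquad D=\diag(y_1,\dots,y_r)\,,\qquad X=D^{-1}UZ^{-1}\,.$$
Let $\mathbf 1\in A$ be the stack of $r$ identity blocks. Then $X\mathbf 1=D^{-1}Ux=\mathbf 1$. Since $X$ is unitary, also $X^*\mathbf 1=\mathbf 1$. These two equations say that $X$ is block bistochastic.

Conversely, a Sinkhorn factorization gives $x=Z^{-1}\mathbf 1\in\Uni(A)$, with $x_1=I_m$ and $Ux=D\mathbf 1\in\Uni(A)$. The two constructions are mutually inverse. Hence the Sinkhorn factorizations of $U$ are in bijection with the points of $K\cap U^{-1}K$.

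(iii) The set of $U$ for which $K$ and $U^{-1}K$ are transverse is open. It is dense by Sard's theorem, since $\Uni(mr)$ acts transitively on the Grassmannian. Take such a $U$, and let $\nu$ be the number of intersection points.

The preimages of $K$ and $U^{-1}K$ in $\Sigma$ are $\Uni(A)$ and $U^{-1}\Uni(A)$. They are transverse within $\Sigma$, so they intersect cleanly in $A$, along $\nu$ free orbits of $\Uni(m)$. Multiply by $\Uni(A'')$ and divide by the free action of $T$. We find that $L$ and $(U^{-1}\oplus\id)(L)$ intersect cleanly in $M$, along $\nu$ copies of
$$\big(\Uni(m)\times\Uni(A'')\big)/T\simeq\big(\Uni(m)/T\big)\times\Uni(m)^3\,.$$
The flag manifold has a Morse function with $m!$ critical points, and $\Uni(m)$ has one with $2^m$ critical points, recalled below. By Proposition \ref{prop:wide}, Corollary \ref{coroll:wide} and Lemma \ref{lemma:generators},
$$\nu\cdot m!\,2^{3m}\geq\dim H^*(L;\F_2)=m!\,2^{m(r+2)}\,,$$
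that is $\nu\geq2^{m(r-1)}$.

It remains to attain the bound. Let $C=\diag(c_1,\dots,c_m)$ have distinct positive entries, and consider the function $g\mapsto\re\tr(Cg)$ on $\Uni(m)$. At a critical point $Cg$ is Hermitian. Then $(Cg)^2=C^2$, so $Cg$ commutes with $C^2$ and is diagonal. The critical points are therefore the $2^m$ matrices $\diag(\epsilon_1,\dots,\epsilon_m)$ with $\epsilon_i=\pm1$. At such a point the Hessian, evaluated on a skew-Hermitian matrix $\xi$, equals $-\sum_{i,k}\epsilon_ic_i|\xi_{ik}|^2$. It is nondegenerate because $\epsilon_ic_i+\epsilon_kc_k\neq0$ for all $i,k$.

Now put
$$h(x)=\sum_{j=2}^r\re\tr(x_1^*Cx_j)\,.$$
This function has the form $\tr(x^*Sx)$ with $S$ a Hermitian $mr\times mr$ matrix. It descends to a Hamiltonian on the Grassmannian, whose flow is a one-parameter subgroup $U_s\subset\Uni(mr)$. On $K\simeq\{x_1=I_m\}$ it restricts to $\sum_{j\geq2}\re\tr(Cx_j)$, a Morse function with $2^{m(r-1)}$ critical points. In a Weinstein neighborhood of $K$, the Lagrangian $U_s^{-1}K$ is the graph of a $1$-form equal to $\pm s\,d(h|_K)+O(s^2)$ in the $C^1$ norm. For small $s\neq0$ it therefore meets $K$ transversely in exactly $2^{m(r-1)}$ points, and the same is true for all $U$ sufficiently close to $U_s$.
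\end{proof}

\end{document}
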